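\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cC}{{\cal C}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\hd}{{\mathsf h}}

\begin{document}

\title{Exact growth laws for the coarse grained Gibbs entropy in maps with two time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work has suggested that, when a chaotic system has several characteristic times, its coarse grained Gibbs entropy grows at the Kolmogorov-Sinai rate only briefly. We determine the whole growth curve, to leading order as the cell size $\epsilon$ tends to zero. For the coupled maps studied by Falcioni, Palatella and Vulpiani, with coupling $\epsilon^\gamma$, we prove an explicit law with two critical values of $\gamma$. For analytic expanding maps of the two-torus with a fast and a slow direction, we prove that the Kolmogorov-Sinai rate holds all the way to saturation whenever the fast direction depends on the past orbit, which is the generic situation.
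\end{abstract}

\maketitle

\section{Introduction}

The disorder produced by a chaotic dynamics can be measured on trajectories or on ensembles. The first choice leads to the Kolmogorov-Sinai entropy $h=h_{KS}$. The second leads to the coarse grained Gibbs entropy $S^\epsilon(t)$ of an ensemble prepared in one cell of side $\epsilon$, averaged over the cell.

Latora and Baranger \cite{LB} observed in several maps that $S^\epsilon(t)$ has a linear stage with slope $h$. Falcioni, Palatella and Vulpiani \cite{FPV} argued from simulations that this is exceptional. They found long crossovers in intermittent maps. In two coupled maps with Lyapunov exponents $\lambda_1>\lambda_2>0$ they found an early change of slope, which disappeared when the coupling $\sigma$ became comparable with $\epsilon$.

Put $L=\ln(1/\epsilon)$. The linearized dynamics explains the slope $h$ only up to the time $L/\lambda_1$. Afterwards the image of a cell is a filament which winds around the phase space, and one has to know how much it overlaps itself. The closest rigorous results that we know concern the relaxation time of noisy maps. It is known exactly for diagonalizable toral automorphisms, where it is governed by the least entropy per dimension of an irreducible block \cite{FW}. For nonlinear maps there are logarithmic bounds whose constants in general do not match \cite{FNW,ILN}.

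Here we solve the overlap problem in two cases.

\begin{itemize}
\item[a)] For the coupled maps of Ref.~\cite{FPV} we obtain the limiting curve for every coupling $\sigma=\epsilon^\gamma$ (Theorem \ref{weak}). The coupling starts to matter at $\sigma=\epsilon^{1-\lambda_2/\lambda_1}$, rather than at $\sigma=\epsilon$. Above a second threshold, which also vanishes with $\epsilon$, the slope is $h$ until saturation.

\item[b)] For a fixed analytic expanding map with two separated time scales, we prove $S^\epsilon(t)=\min\{ht,2L\}+o(L)$ unless the map is of a degenerate type, called special (Theorem \ref{fixed}). Neither weak coupling nor small fluctuations of the local exponents are assumed. For pairs of coupled circle maps in this class we also solve the special case, which gives a complete dichotomy.
\end{itemize}

The mechanism is that curves which cross, or are tangent to finite order, cannot overlap substantially before they fill the available area. This is a Kakeya-type statement, close to the theorems of Wolff \cite{Wolff} and Zahl \cite{Zahl} and to the converse of Pansu's theorem \cite{DMMPR}. Those results suggested our Lemma \ref{curves}. We prove it directly, by adding up entropy over scales as in Ref.~\cite{HS}. The use of transversality between unstable curves follows Tsujii \cite{Tsujii}. Dichotomies with the same kind of degenerate alternative are known for fractal dimensions \cite{RS,LPTX} and for invariant measures \cite{CS}.

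Section II sets the notation and gives a criterion for growth at the full rate. Section III treats the examples and proves the two theorems. Section IV contains our conclusions. The lemma on curves is proved in the Appendix.

\section{Basic facts and a criterion}

Let $T$ be a map of the two-torus, let $z_n=(x_n,y_n)$ be an orbit with random initial point, and let $1/\epsilon$ be an integer. We write $[z]$ for the cell containing $z$, and $\cC=[z_0]$. The quantity studied in Ref.~\cite{FPV} is the conditional Shannon entropy
\[
S^\epsilon(t)=H([z_t]\mid\cC).
\]
For a smooth positive initial density, making the distribution uniform inside each cell changes it only by $O(\epsilon L)$.

Differential entropy is denoted by $\hd$. For a real number $x$, $[x]_w$ is the dyadic interval containing $x$ with length in $(w/2,w]$. Constants $C,c>0$ do not depend on $\epsilon$. An event is \emph{typical} if its probability tends to $1$ as $\epsilon\to0$. We write $X\preceq Y$ if $X\le Y+\eta L$ is typical for every $\eta>0$. In such statements times are $O(L)$, and the convergence is uniform over the stated range of times.

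We use two consequences of Markov's inequality.
\begin{itemize}
\item[(E1)] If a discrete variable typically lies in a set of at most $e^Y$ values, determined by the conditioning, then minus the logarithm of its conditional probability is $\preceq Y$.
\item[(E2)] If $Z$ has density $P$, and $P'$ is another probability density, then $\ln P'(Z)\preceq\ln P(Z)$.
\end{itemize}

Let $\rho_n$ be the density of $z_n$ given $\cC$, and $R_n=\ln\rho_n(z_n)$. Jensen's inequality gives
\begin{equation}\label{jensen}
S^\epsilon(t)\ge 2L-\E R_t .
\end{equation}
In our examples $R_t\le CL$, so a deterministic bound $R_t\preceq B$ implies $\E R_t\le B+o(L)$. With $J=|\det DT|$, the Perron-Frobenius equation gives, for $m<n$,
\begin{equation}\label{balance}
R_n=R_m-\sum_{i=m}^{n-1}\ln J(z_i)-\ln \Pr(z_m\mid\cC,z_n).
\end{equation}
The last term is nonnegative, and it is the entropy lost through overlaps. We control it with the following lemma.

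\begin{lemma}\label{curves}
Let $s\in[0,1)$ be random, let $F,G:\mathbb R\to\mathbb R/\mathbb Z$ be random continuous functions, and let $0<\sigma\le1$. Suppose that $G(s+v)=F(s+v)+\sigma\Delta(v)$ for $|v|\le1$, where
\begin{equation}\label{order}
\Delta(0)=0,\qquad \|\Delta\|_{C^{k+1}}\le D,\qquad
\max_{1\le j\le k}|\Delta^{(j)}(0)|\ge 1/D .
\end{equation}
Suppose also that $\hd(s\mid F,\cC)\ge-D$ and $\hd(s\mid G,\cC)\ge-D$. Then, for $N=\ln(\sigma/\delta)\ge2$, the common value $x=F(s)=G(s)$ satisfies
\[
H([x]_\delta\mid [x]_\sigma,s,\cC)\ge N-C_{k,D}\sqrt{N\ln N}.
\]
\end{lemma}

Let $\rho_n^w(x,y)$ be the average of $\rho_n(\cdot,y)$ over $[x]_w$. Given a scale $\sigma\in[e^{-CL},1]$, put $\bar R_n=\ln\rho_n^\sigma(z_n)$. By (E2), $\bar R_n\preceq R_n$. The criterion says that overlaps cost nothing until $R_n$ has come down to the level of $\bar R_n$. In it, $\cC$ may be any label of the ensemble.

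\begin{proposition}\label{crit}
Suppose that $z_n=Tz_{n-1}$ for $t_0<n\le t$, and that the following conditions hold at these times.
\begin{itemize}
\item[(i)] The norm of $\rho_n$ in the space $BV$ of functions of bounded variation is at most $e^{CL}$, and
\[
\max_n\Big|\sum_{t_0\le i<n}\ln J(z_i)-h(n-t_0)\Big|\preceq0 .
\]
The preimages of $z_n$ are bounded in number. They are grouped into classes, each consisting of $q$ points that are equally likely given $(\cC,z_n)$. Put $h'=h-\ln q$.

\item[(ii)] A random variable $W_n$ determines a curve $x=\Gamma_n(y)$ through $z_n$. Typically the density of $y_n$ given $(\cC,W_n)$ is bounded by a constant.

\item[(iii)] Let a star denote a conditionally independent copy given $(\cC,z_n)$, and put $\sigma\Delta(v)=\Gamma_n^*(y_n+v)-\Gamma_n(y_n+v)$. For every $\alpha>0$ there are $k,D$ with this property: for small $\epsilon$, the probability that $z_{n-1}$ and $z^*_{n-1}$ are in different classes while (\ref{order}) fails is less than $\alpha$.

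\item[(iv)] $\bar R_n\preceq B_n$, where $B_n$ is deterministic and $B_n+h'n$ is nondecreasing.
\end{itemize}
Then
\[
R_t\preceq\max\{R_{t_0}-h'(t-t_0),\,B_t\}.
\]
\end{proposition}

\noindent\emph{Proof.} Fix $\eta>0$ and let $U_n=\{R_n>B_n+2\eta L\}$. We claim that the probability that $U_n$ occurs and the two classes differ tends to zero, uniformly in $n$.

Otherwise it exceeds $3\alpha>0$ along a sequence of pairs $(\epsilon,n)$. Choose $\delta=\sigma e^{-C'L}$, with $C'$ so large that the $BV$ bound gives $\|\rho_n-\rho_n^\delta\|_1\to0$. Then typically $\rho_n^\delta(z_n)\ge\rho_n(z_n)/2$. Hence there is an event $E$, of probability at least $\alpha$, on which (\ref{order}) holds, both copies satisfy the density bound in (ii), and
\begin{equation}\label{heavy}
\rho_n^\delta(z_n)>\tfrac12e^{\eta L}\rho_n^\sigma(z_n).
\end{equation}

Condition on $E$. The law of $(\cC,W_n,y_n)$ is now at most $C/\alpha$ times the product of a probability measure with $dy$. Thus $\hd(y_n\mid\Gamma_n,\cC)\ge-\ln(C/\alpha)$, and the same holds for $\Gamma_n^*$. Lemma \ref{curves} gives
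\[
H([x_n]_\delta\mid[x_n]_\sigma,y_n,\cC)\ge\ln(\sigma/\delta)-o(L).
\]
But, given the conditioning variables, at most $Ce^{-\eta L}\sigma/\delta$ intervals satisfy (\ref{heavy}). This contradiction proves the claim.

Let $\ell_n$ be minus the logarithm of the probability of the class of $z_{n-1}$, given $(\cC,z_n)$. The event $U_n$ depends only on $(\cC,z_n)$, and there are boundedly many classes. The claim therefore gives $\E(\ell_n1_{U_n})\to0$ uniformly, so that $\sum_n\ell_n1_{U_n}\preceq0$. The one-step loss in (\ref{balance}) is $\ln q+\ell_n$. Sum (\ref{balance}) from the last time in $(t_0,t]$ at which $U_n$ fails, or from $t_0$ if there is none. By (i) and the monotonicity in (iv), we get the assertion with an extra $2\eta L$. Since $\eta$ is arbitrary, the proof is complete. $\square$

\section{An analytical study of simple dynamical systems}

\subsection{The asymmetric tent map}

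In one dimension an elementary argument is enough. Let $0<p<1$ and
\begin{equation}\label{tent}
f(x)=x/p\quad(0\le x<p),\qquad f(x)=(1-x)/(1-p)\quad(p\le x<1).
\end{equation}
Take $x_0$ uniform and put $\Sigma_t=\ln|(f^t)'(x_0)|$. Then, for all $t$ and $\epsilon$,
\begin{equation}\label{oned}
\big|S^\epsilon(t)-\E\min\{\Sigma_t,L\}\big|\le\ln4 .
\end{equation}

Indeed, the itinerary $\omega$ of length $t$ is independent of $x_t$ and specifies an interval of length $e^{-\Sigma_t}$. Thus
\[
L-S^\epsilon(t)=I(\cC;[x_t])\le H(\cC\mid\omega)\le\E\ln(2+e^{L-\Sigma_t}),
\]
where $I$ is the mutual information. For the other inequality write $S^\epsilon(t)=H(\cC\mid[x_t])$, and spend $\ln2$ to say whether $\Sigma_t\le L$. If so, specify $\omega$ at cost $\Sigma_t$, which leaves at most two cells. If not, specify the cell at cost $L$.

For $p\ne1/2$, the central limit theorem and (\ref{oned}) show that the crossover seen in Ref.~\cite{FPV} has width of order $\sqrt L$. It is a vanishing fraction of the linear stage, although the convergence is very slow.

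\subsection{Two weakly coupled maps}

The two-dimensional model of Ref.~\cite{FPV} is
\begin{equation}\label{model}
T(x,y)=\big(f(x)+\sigma\phi(x+y),\ ry+\sigma\phi(x+y)\big)\bmod 1,
\qquad \phi(u)=\cos2\pi u ,
\end{equation}
with $f$ as in (\ref{tent}). We assume that $p\ne1/2$ and that the integer $r$ exceeds $\max|f'|$. We give equal weights to the initial cells (the invariant weights are reported in Ref.~\cite{FPV} to be flat at weak coupling). Put
\[
\lambda_1=\ln r,\qquad \lambda_2=-p\ln p-(1-p)\ln(1-p),\qquad
h=\lambda_1+\lambda_2,\qquad \beta=\lambda_2/\lambda_1 .
\]

\begin{theorem}\label{weak}
Let $\sigma=\epsilon^\gamma$ with $\gamma>0$. For every fixed $C$, uniformly in $0\le t\le CL$,
\begin{equation}\label{law}
S^\epsilon(t)=\min\big\{ht,\ L+\lambda_2t+(1-\beta-\gamma)_+L,\ 2L\big\}+o(L).
\end{equation}
\end{theorem}

There are therefore two critical exponents,
\[
\gamma_1=1-\beta,\qquad \gamma_2=\frac{\beta(1-\beta)}{1+\beta}.
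\]
For $\gamma\ge\gamma_1$ the curve is that of the uncoupled maps. For $\gamma_2<\gamma<\gamma_1$ the slope drops from $h$ to $\lambda_2$ at the later time $(1+\gamma_1-\gamma)L/\lambda_1$. For $\gamma\le\gamma_2$ it equals $h$ until saturation. The values $p=0.3$, $r=5$ of Ref.~\cite{FPV} give $\gamma_1\simeq0.62$ and $\gamma_2\simeq0.17$.

\medskip
\noindent\emph{Proof.} Set
\[
t_0=\lceil(L+\sqrt L)/\lambda_1\rceil,\qquad
a=\min\{\gamma,\gamma_1\}L,\qquad b(n)=(a-\lambda_2n)_+ .
\]
We shall also use a \emph{thickened} ensemble, in which $x_{t_0}$ is displaced by $w\xi$. Here $w\le\sigma$, and $\xi$ is independent and uniform on $[0,1]$. Steps 1--3 apply to both ensembles. The transfer operator is bounded on $BV$, uniformly for small $\sigma$, and thickening does not increase the $BV$ norm.

\emph{1. Good orbits.} For uniform $z$, consider the joint law of $Tz$ and of the branch of $f$ that is used. It is within $O(\sigma)$, in total variation, of the product of area and $(p,1-p)$. Iterating, $z_n$ and the itinerary of $x$ are within $O(n\sigma)$ of a uniform point and an independent Bernoulli sequence.

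Consequently a typical orbit is \emph{good}, in the following sense. At all times considered, $x_n$ is at distance at least $L^{-2}$ from $0$ and $p$ on the circle, and
\[
\Big|\sum_{i<n}\ln|f'(x_i)|-\lambda_2n\Big|\le L^{2/3}.
\]
Moreover $z_0$ is at distance at least $\epsilon/L$ from the boundary of its cell. Since $J=r|f'|(1+O(\sigma))$, condition (i) holds with $q=1$.

\emph{2. The curves.} Lift the orbit to the plane. At each step replace $f$ by the affine function with which it agrees near $x_n$, including the reduction modulo $1$. The vertical line $x=x_0$ is then carried to a graph $x=\Gamma_n(y)$ over $\mathbb R$, with
\[
\Gamma_{n+1}\big(ry+\sigma\phi(\Gamma_n(y)+y)\big)
=f'(x_n)\Gamma_n(y)+{\rm const}+\sigma\phi(\Gamma_n(y)+y).
\]
Differentiate and use $\max|f'|<r$. Induction gives $\|\Gamma_n^{(j)}\|_\infty\le C_j\sigma$ for $j\ge1$, and
\begin{equation}\label{jets}
\Gamma_n^{(j)}(y_n)=\sigma\sum_{m=1}^n c_mr^{-mj}\phi^{(j)}(\vartheta_m)+O_j(\sigma^2),
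\end{equation}
uniformly in $n$. Here $\vartheta_m=x_{n-m}+y_{n-m}$ and $c_m=\prod_{i=1}^{m-1}f'(x_{n-i})$.

Let $W_n$ consist of $x_0$, $\xi$, the affine functions used, and the integer part of the lifted $y_n$. It specifies an arc of $\Gamma_n$ of unit height, which we translate to $0\le y<1$. For $n\ge t_0$, the preimages of this arc have horizontal extent $O(\sigma)$, and the one at time $0$ has length $O(\epsilon e^{-\sqrt L})$. If the orbit is good, the whole arc therefore has the same $(\cC,W_n)$, and $y_n$ has conditional density $1+O(\sigma L)$. This proves (ii).

By (\ref{jets}), the derivatives at $0$ of the function $\Delta$ in (iii) agree, up to $O(\sigma)$, with those of
\begin{equation}\label{ap}
{\rm Re}\sum_{m\ge1}A_m\big(e^{2\pi{\rm i}v/r^m}-1\big),\qquad
A_m=c_m^*e^{2\pi{\rm i}\vartheta_m^*}-c_me^{2\pi{\rm i}\vartheta_m},
\end{equation}
where $A_m=0$ for $m>n$. Suppose that both orbits are good and $z_{n-1}\ne z_{n-1}^*$. If these points use different branches of $f$, then $|A_2|\ge c$, because $p\neq1/2$. If they use the same branch, they differ by $(0,j/r)+O(\sigma)$ with $j\not\equiv0\pmod r$, so $|A_1|\ge c$.

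The sequences with $|A_m|\le2\max|f'|^{m-1}$ and $|A_1|+|A_2|\ge c$ form a compact set in the product topology. For each of them the function (\ref{ap}) is entire. It is not constant, by uniqueness of the almost periodic expansion of its derivative. Its derivatives at $0$ depend continuously on the sequence. Compactness gives $k,D$ for which (\ref{order}) holds, and proves (iii).

\emph{3. Elementary bounds.} Good orbits have at most $e^{\lambda_2m+o(L)}$ itineraries of $x$ over a given stretch of $m$ steps. Each itinerary corresponds to $r^m$ inverse branches, and these branches contract. Hence
\[
S^\epsilon(t)\le H(\cC\mid[z_t])\le ht+o(L)
\]
for the original ensemble.

Compare a good orbit with any other orbit from the same cell. As long as they use the same affine functions, their horizontal distance $d_n$ obeys
\[
d_{n+1}\le|f'(x_n)|d_n+C\sigma\min\{1,\epsilon r^n\}.
\]
Thickening adds at most $\sigma$ at time $t_0$. Summing,
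\begin{equation}\label{confine}
d_{t_0+n}\le e^{\lambda_2n-a+o(L)}.
\end{equation}
This remains valid while the right-hand side is less than $L^{-2}$. Thus the cell determines the itinerary of $x$ until $\lambda_2n=a-o(L)$. Counting the cells in a vertical strip gives $S^\epsilon(t_0+n)\le2L-b(n)+o(L)$ for $n\ge0$. We have proved the upper bound in (\ref{law}).

Now use (E1) in (\ref{balance}). Over $m$ steps there are at most $r^m$ possible branches while the cell determines the itinerary, and at most $e^{hm+o(L)}$ good branches at any time. Therefore
\begin{equation}\label{slow}
R_{t_0+n}-b(n)\preceq R_{t_0+m}-b(m),\qquad 0\le m\le n .
\end{equation}

Until $O(\sqrt L)$ steps before $t_0$, the cell of a good orbit is mapped injectively onto a set of diameter $o(1)$. So the original ensemble has $R_t\preceq2L-ht$ for $t\le t_0$. In particular $R_{t_0}\preceq\gamma_1L$. If $\gamma\ge\gamma_1$, (\ref{slow}) and (\ref{jensen}) finish the proof. From now on $\gamma<\gamma_1$, so that $\sigma=e^{-a}$.

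\emph{4. Comparison of the ensembles.} Suppose that
\begin{equation}\label{close}
we^{\lambda_2n}\le\sigma e^{-cL}.
\end{equation}
We claim that, at time $t=t_0+n$, the laws of $(\cC,y_t,[x_t]_\sigma)$ in the two ensembles are $o(1)$ apart in total variation.

Match a good original orbit with the thickened orbit that has the same $x_0$, the same affine functions and the same lifted $y_t$. At time $t_0+i$ their graphs are at horizontal distance at most
\[
w\prod_{j<i}\big(|f'(x_{t_0+j})|+C\sigma\big)\le we^{\lambda_2i+o(L)}=o(\sigma).
\]
Solve the equation for $y$ backwards. The heights differ by $O(\sigma)$ at times $i\ge t_0$, and by $O(\sigma r^{i-t_0})$ at times $i\le t_0$. Hence the matched orbit really follows the prescribed branches, and it starts in the same cell.

In both ensembles $dy_0/dy_t=r^{-t}(1+O(\sigma L))$, so the matching preserves probability up to a factor $1+o(1)$. The final values of $x$ differ by $o(\sigma)$. Since $x_t$ is nearly uniform, they typically have the same $[x]_\sigma$. This proves the claim. In particular, under (\ref{close}), a deterministic bound $\bar R_t\preceq B$ holds for one ensemble if and only if it holds for the other.

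\emph{5. Induction on time.} Fix $\eta>0$. We prove for the original ensemble that
\begin{equation}\label{barrier}
\bar R_{t_0+n}\preceq b(n)+\eta L .
\end{equation}
By (ii) and (E2), the logarithm of the density of $y_{t_0+n}$ given $\cC$ is $\preceq0$. This has two consequences. First, $\bar R_{t_0+n}\preceq a$, which gives (\ref{barrier}) for $n\le\eta L/\lambda_2$. Second, the thickened ensemble has $R_{t_0}\preceq\ln(1/w)$.

Assume (\ref{barrier}) for $n\le N$, where $N\ge cL$, and choose $w=\sigma e^{-\lambda_1N}$. Then (\ref{close}) holds for $n\le N/\sqrt\beta$. By Step 4, the thickened ensemble satisfies (\ref{barrier}) for $n\le N$. Proposition \ref{crit} gives for it
\[
R_{t_0+N}\preceq\max\{a+\lambda_1N-hN,\ b(N)+\eta L\}=b(N)+\eta L .
\]
By (\ref{slow}) and $\bar R\preceq R$, the thickened ensemble then satisfies (\ref{barrier}) for all $n\ge N$. Step 4 transfers this to the original ensemble for $n\le N/\sqrt\beta$. Since $\beta<1$, finitely many repetitions prove (\ref{barrier}) for $n\le CL$.

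A last application of Proposition \ref{crit}, now to the original ensemble, gives
\[
R_t\preceq\max\{2L-ht,\ b(t-t_0)+\eta L\}.
\]
Let $\eta\to0$ and use (\ref{jensen}). $\square$

\subsection{Analytic maps at fixed coupling}

Let $T$ be a real analytic, uniformly expanding map of the two-torus. We express the separation of time scales by assuming that $DT$ sends a cone $|dx|\le\kappa|dy|$ into its interior at every point.

We use two classical facts. First, $T$ has a unique absolutely continuous invariant probability $\mu$. It is ergodic, its density is smooth and positive, and the inverse branches have bounded distortion \cite{KS}. Second, $T$ is conjugate to its linear part $A$ by a homeomorphism homotopic to the identity \cite{Shub}. We draw $z_0$ from $\mu$. The Lyapunov exponents satisfy $\lambda_1>\lambda_2>0$, and $h=\lambda_1+\lambda_2$.

The cone condition gives a continuous invariant slow direction at each point. It also gives a fast direction for each choice of a backward orbit. The map is called \emph{special} if the fast direction never depends on that choice. Among smooth maps with such a splitting, the non-special ones form an open and dense set \cite{LPTX}.

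\begin{theorem}\label{fixed}
The following hold uniformly in $t\ge0$.
\begin{itemize}
\item[a)] If $T$ is not special, then $S^\epsilon(t)=\min\{ht,2L\}+o(L)$.
\item[b)] If $T$ is special and $A$ has integer eigenvalues, then
\[
S^\epsilon(t)=\min\{\lambda_1t,L\}+\min\{\lambda_2t,L\}+o(L).
\]
\end{itemize}
\end{theorem}

For two circle maps with a periodic coupling, $A$ is diagonal, so the two cases are exhaustive. For example, replace $f(x)$ by $2x$ in (\ref{model}), with $r\ge3$. The computation (\ref{jets})--(\ref{ap}) shows that every sufficiently small $\sigma\ne0$ belongs to case a), while $\sigma=0$ belongs to case b).

\medskip
\noindent\emph{Proof. 1. General bounds.} Let $\omega$ label the inverse branch $g_\omega$ of $T^t$, defined on $[0,1)^2$, which takes $z_t$ to $z_0$. Bounded distortion gives $H(\omega)=ht+O(1)$ and $I(\omega;z_t)=O(1)$. Since $g_\omega$ contracts,
\begin{equation}\label{upper}
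S^\epsilon(t)=H(\cC\mid[z_t])\le ht+O(1).
\end{equation}
On the other hand $I(\cC;z_t)\le H(\cC\mid\omega)+O(1)$. Counting boundary cells and interior cells separately, we see that $g_\omega([0,1)^2)$ meets at most
\[
C\big(1+\epsilon^{-1}\sup\|Dg_\omega\|+\epsilon^{-2}\sup|\det Dg_\omega|\big)
\]
cells. The two suprema have exponential rates $-\lambda_2$ and $-h$. Since $I(\cC;z_t)$ is nonincreasing in $t$, we get for all $t$
\begin{equation}\label{lower}
S^\epsilon(t)\ge\min\{ht,\ L+\lambda_2t,\ 2L\}-o(L).
\end{equation}

\emph{2. The space of orbits.} Through the conjugacy, the set $\Omega$ of two-sided orbits is the compact group of sequences $\theta=(\theta_n)$ with $\theta_{n+1}=A\theta_n$. Let $\hat\mu$ be the lift of $\mu$ to $\Omega$, and let $K=\{\theta:\theta_0=0\}$. Adding an element of $K$ changes only the past. The plane embeds densely in $\Omega$ by $v\mapsto(A^nv)$. Each \emph{sheet} $\theta+\mathbb R^2$, with $\theta\in K$, is a copy of the covering plane with a chosen sequence of inverse branches.

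The slope $m=dx/dy$ of the fast direction is continuous on $\Omega$. On each sheet it is analytic in the original coordinates, with uniform bounds. Indeed, the inverse branches extend to a fixed complex neighborhood of the plane, where the M\"obius maps induced by $DT$ send the disc $|m|\le\kappa$ into a smaller disc. So $m$ is a uniform limit of holomorphic functions. We call its integral curves \emph{leaves}. All their derivatives are bounded and depend continuously on the orbit.

The matrix $A$ is the average of $DT$, so it preserves the cone. It has a fast eigenvector $e_1$ inside the cone and a slow one $e_2$ outside. In the group coordinates, two points of one leaf cannot differ by a multiple of $e_2$, since their separation grows and stays in the cone. Thus the leaf through $\hat z\in\Omega$ is
\[
\{\hat z+se_1+\psi(\hat z,s)e_2:\ s\in\mathbb R\},
\]
with $\psi$ continuous.

Let $\cH$ be the group of translations of $\Omega$ which take leaves to leaves. It is closed and invariant under the shift in both directions. Its projection $\cG$ on the coordinate $\theta_0$ is therefore a closed subgroup of the torus, with $A\cG=\cG$ and
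$\cH=\{\theta:\theta_n\in\cG\text{ for all }n\}$.
The map $A$ permutes the finitely many components of $\cG$. Hence, if $\cG^0$ is the identity component,
\begin{equation}\label{periods}
\{\theta\in K:\ m(\cdot+\theta)=m\}=\cH\cap K
=\{\theta\in K:\ \theta_n\in\cG^0\text{ for all }n\}.
\end{equation}
In particular, $T$ is special exactly when $\cG^0$ is the whole torus.

In that case $\cH=\Omega$. Then $\psi$ is independent of $\hat z$ and additive in $s$, and invariance under $A$ forces $\psi=0$. If $A$ has integer eigenvalues, the leaves project to the circles of an analytic fibration of the torus. On the base, $T$ induces an expanding circle map with exponent $\lambda_2$. Apply (\ref{upper}) to this map, and allow entropy $L$ along the fibres. We get $S^\epsilon(t)\le L+\lambda_2t+O(1)$. With (\ref{upper}), (\ref{lower}) and $S^\epsilon\le2L$, this proves b). From now on $T$ is not special.

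\emph{3. Almost every leaf is dense in $\Omega$.} Let $Z$ be a measurable union of leaves. By martingale convergence, there are subsets $E_n$ of the torus such that $Z$ and $\{z_{-n}\in E_n\}$ differ by measure $o(1)$. After a shift, $\{z_0\in E_n\}$ differs by $o(1)$ from a union of leaves.

Since $T$ is not special, there are a disc and two open sets of pasts whose leaves are uniformly transversal in that disc. Over the disc, bounded distortion makes $\hat\mu$ comparable to the product of area and a fully supported measure on pasts. By Fubini's theorem, $E_n$ is there within $o(1)$ of a union of leaves, for each of two uniformly transversal foliations. Use these foliations as coordinates. The indicator of $E_n$ is close both to a function of the first coordinate and to a function of the second. Along a subsequence it therefore tends to $0$ or to $1$ in $L^1(U)$, where $U$ is a fixed smaller disc.

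Choose $k$ such that $T^kU$ is the torus. The sets $E_n$ and $T^{-k}E_{n-k}$ differ by $o(1)$, so $\mu(E_{n-k})$ tends to $0$ or $1$. Hence $\hat\mu(Z)$ is $0$ or $1$. Applying this to the union of the leaves that meet a basic open set proves the assertion.

Suppose now that $\hat z$ has a dense leaf, that $\theta\in K$, and that the leaves of $\hat z$ and $\hat z+\theta$ are tangent to infinite order at $z_0$. By analyticity they are the same plane curve. Then $m(\cdot+\theta)=m$ on a dense set, so $\theta_{-1}\in\cG^0$ by (\ref{periods}). The set $\{\theta\in K:\theta_{-1}\notin\cG^0\}$ is compact. We conclude:

\smallskip
(T) \emph{For every $\alpha>0$ there are $k,D$ such that, for $\hat z$ outside a set of measure less than $\alpha$, the difference of the leaves of $\hat z$ and $\hat z+\theta$ satisfies (\ref{order}) for all $\theta\in K$ with $\theta_{-1}\notin\cG^0$.}
\smallskip

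\emph{4. Circle symmetries.} If $\cG^0$ is trivial, put $q=1$. Otherwise $\cG^0$ is a circle, on which $A$ acts as multiplication by an integer $d$, and we put $q=|d|\ge2$. In this case let $\tau_u$, $u\in\mathbb R/\mathbb Z$, be the corresponding action in the original coordinates. It satisfies $T\tau_u=\tau_{du}T$ and preserves the foliation of every sheet. We show that it is smooth, by the classical rigidity argument for three-webs \cite{DJ}.

The group (\ref{periods}) has infinite index in $K$, and sheets are dense. So the sheets carry infinitely many different analytic foliations. Three of them are pairwise transversal on some disc. Choose coordinates $(X,Y)$ there in which they are $dX=0$, $dY=0$ and $dY=\chi\,dX$, with $\chi\ne0$. For small $u$ we have $\tau_u(X,Y)=(P(X),Q(Y))$, with $P$ and $Q$ uniformly close to the identity.

For $u$ in the dense set $\mathbb Z[1/q]$, $\tau_u$ is a deck transformation of an iterate of $T$, hence analytic. It then satisfies
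\[
P'(X)\,\chi(P(X),Q(Y))=Q'(Y)\,\chi(X,Y).
\]
By the mean value theorem we can fix $Y$ with $Q'(Y)$ close to $1$. This gives an ordinary differential equation which bounds every derivative of $P$, uniformly in $u$. The same holds for $Q$. Passing to limits, every $\tau_u$ with small $u$ is smooth on a fixed disc. The relation $T^k\tau_u=\tau_{d^ku}T^k$ and the group law extend this to the whole torus and to all $u$. Finally, a continuous action of a Lie group by smooth maps is a smooth action \cite{MZ}.

The generator $V$ of the action vanishes nowhere, and $DT\,V=d\,V\circ T$. If $V$ were everywhere transversal to the slow direction, it would be the fast direction for every past, and $T$ would be special. So $V$ is slow at one point, hence at all preimages of that point, hence everywhere. This gives $\lambda_2=\ln q$. Also $\mu$ is invariant under $\tau_u$, because its average over the action is again absolutely continuous and $T$-invariant.

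\emph{5. Application of the criterion.} Let $t_*=\lfloor2L/h\rfloor$. When $q>1$, keep the label $\cC$ but replace $z_0$ by $\tau_uz_0$, with $u$ independent and uniform on $q^{-t_*}\mathbb Z/\mathbb Z$. This does not change $(\cC,z_{t_*})$. For each $u$ the translated orbit still has law $\hat\mu$. Since $q^{t_*}\le1/\epsilon$, the translates of a cell have bounded overlap. In either case,
\[
R_0\le2L-t_*\ln q+O(1).
\]

Group the preimages of a point according to their $\cG^0$-orbits. Up to time $t_*$, the $q$ points of a class are equally likely by symmetry. The ergodic theorem and the boundedness of the transfer operator on $BV$ complete condition (i).

Fix a small $\eta>0$ and set $t_0=\lceil(1+\eta)L/\lambda_1\rceil$. Until time $(1-\eta)L/\lambda_1$, the image of a typical cell has diameter $o(1)$, so only one class is possible at each step. By (\ref{balance}) and (E1),
\[
R_{t_0}\preceq R_0-h't_0+C\eta L .
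\]

Let $W_n$ consist of $u$ and of the arc over $0\le y<1$ of the leaf in $\Omega$ through the orbit at time $n$. Let $\Gamma_n$ be the corresponding curve. The product structure of $\hat\mu$ shows that $y_n$ has bounded density given $W_n$. For $n\ge t_0$, the arc typically pulls back to length $e^{-\lambda_1n+o(L)}=o(\epsilon)$ at time $0$. So $\cC$ is typically constant on it, and (ii) holds.

Take $\sigma=1$. Condition (iii) follows from (T). Since $\rho_n^1$ is the density of $y_n$ given $\cC$, (ii) and (E2) give (iv) with $B_n=0$. Proposition \ref{crit} now yields $R_{t_*}\preceq C\eta L$. As $\eta$ is arbitrary, $\E R_{t_*}\le o(L)$.

Return to the original ensemble. For $t\le t_*$, (\ref{balance}) gives $\E R_t\le\E R_{t_*}+h(t_*-t)$. For $t\ge t_*$, the quantity $\E R_t=I(\cC;z_t)+{\rm const}$ is nonincreasing. Part a) follows from (\ref{jensen}), (\ref{upper}) and $S^\epsilon\le2L$. $\square$

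\section{Conclusions}

In the maps considered here, neither fluctuating local exponents nor different characteristic times prevent the coarse grained entropy from growing at the rate $h_{KS}$ until saturation. A second slope occurs when the slow variable is autonomous, exactly as in Theorem \ref{fixed}b), or approximately as in Theorem \ref{weak} for $\gamma>\gamma_2$. Thus, within our analytic class and in the limit of high resolution, the behavior proposed in Ref.~\cite{LB} is the generic one. It even lasts beyond the time $L/\lambda_1$ allowed by linearization.

This is compatible with the data of Ref.~\cite{FPV}. At the resolution used there for the coupled maps, $2L/h$ is less than five iterations, and our $o(L)$ terms need not be small. The objection raised there about pseudo-chaotic automata is also unaffected.

We have not treated special maps with irrational eigenvalues, the non-smooth model (\ref{model}) at fixed $\sigma$, maps with neutral fixed points, or higher dimensions. It would also be interesting to know whether the crossovers in two dimensions have width $\sqrt L$, as they do in (\ref{oned}).

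\appendix*
\section{Proof of Lemma \ref{curves}}

The idea is to look at $G$ at a second point $u$ near $s$. Given $F$ and $u$, the meeting point $s$ is still spread out, and hence so is $G(u)=F(u)+\sigma\Delta(u-s)$. We choose $u$ so that $(G,u)$ has the same law as $(G,s)$, and repeat the argument at every scale.

Conditioning on $\cC$ is understood throughout, and constants depend only on $k,D$. We may assume that $N$ is large and that $\sigma,\delta$ are powers of $2$. Choose a power of two $M$ with $\ln M\asymp\sqrt{N\ln N}$. Put $n=\lfloor N/\ln M\rfloor$ and $w_i=\sigma M^{-i}$.

\emph{Labels and scales.} For $1\le j\le k$, let $a_j=\Delta^{(j)}(0)/j!$. Let $b_j$ be the least power of $2$ that is at least $\max\{|a_j|,e^{-N}\}$. Let $\tilde a_j$ be $a_j$ rounded to a multiple of $b_j/M$. The labels $\Lambda_0=(b_j)$ and $\Lambda=(b_j,\tilde a_j)$ satisfy
\[
H(\Lambda_0)\le C\ln N,\qquad H(\Lambda)\le C\ln M .
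\]

For $k\le i<n$, let $l_i\le1$ be the largest power of $2$ with $\max_jb_jl_i^j\le M^{-i}$. It depends only on $\Lambda_0$. Since $\max_jb_j\asymp1$,
\begin{equation}\label{scales}
\max_jb_jl_i^j\asymp M^{-i},\qquad l_i\le CM^{-i/k}\le C/M,\qquad
l_{i+1}\le CM^{-1/k}l_i .
\end{equation}

Fix $i$ and write $l=l_i$. The polynomial $\Pi(\xi)=M^i\sum_j\tilde a_j(l\xi)^j$ is determined by $\Lambda$. Its largest coefficient has order $1$, because $M^ie^{-N}\le1/M$. Taylor's formula and (\ref{scales}) give
\begin{equation}\label{taylor}
M^i\Delta(l\xi)=\Pi(\xi)+O(1/M),\qquad|\xi|\le1 .
\end{equation}

\emph{Resampling.} Draw $u$ from the conditional law of $s$ given $(G,\Lambda_0,[s]_l)$, independently of everything else given these variables. Then $(G,u)$ has the same law as $(G,s)$, and $[u]_l=[s]_l$. With $D'=D+H(\Lambda_0)=O(\ln N)$,
\begin{equation}\label{spread}
\hd(u\mid s,F,G)=\hd(s\mid G,\Lambda_0,[s]_l)\ge\E\ln l-D'.
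\end{equation}
Also $\hd(u\mid F,\Lambda,[s]_l)\le\E\ln l$. Hence $I([s]_{l/M};u\mid F,\Lambda,[s]_l)\le D'$, that is,
\begin{equation}\label{Hi}
H([s]_{l/M}\mid F,\Lambda,u)\ge H_i-D',\qquad
H_i:=H([s]_{l/M}\mid F,\Lambda,[s]_l).
\end{equation}

\emph{Recovering $s$ from $G(u)$.} Put $\xi=(u-s)/l$. By (\ref{taylor}),
\begin{equation}\label{Gu}
G(u)=F(u)+w_i\Pi(\xi)+O(w_{i+1}).
\end{equation}
So $(F,\Lambda,u,[G(u)]_{w_{i+1}})$ determines $\Pi(\xi)$ to within $O(1/M)$. Let $2^{-\nu}$ be the dyadic order of magnitude of $|\Pi'(\xi)|$, truncated to $[1/M,1]$. The integer $\nu$ takes $O(\ln M)$ values. Given $\nu$ as well, $\xi$ lies in boundedly many intervals of length $O(2^\nu/M)$. This leaves $O(2^\nu)$ values of $[s]_{l/M}$.

The polynomial $\Pi'$ has degree less than $k$ and norm of order $1$. Thus $\int_{-1}^1\max\{1,|\Pi'|^{-1/k}\}\,d\xi\le C$. Gibbs' variational inequality and (\ref{spread}) give $\E\nu\le C(1+D')$. Therefore
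\[
H([s]_{l/M}\mid F,\Lambda,u,[G(u)]_{w_{i+1}})\le C\ln N .
\]
Together with (\ref{Hi}), this implies
\[
H([G(u)]_{w_{i+1}}\mid F,\Lambda,u)\ge H_i-C\ln N .
\]
By (\ref{Gu}), $[G(u)]_{w_i}$ takes boundedly many values given $(F,\Lambda,u)$. Add it to the conditioning, drop $F$ and $\Lambda$, and use the equality of the laws of $(G,u)$ and $(G,s)$. We obtain
\begin{equation}\label{onescale}
H([x]_{w_{i+1}}\mid[x]_{w_i},s)\ge H_i-C\ln N .
\end{equation}

\emph{Summation.} Given $(F,\Lambda)$, call the deficit of a binary digit of $s$ the amount by which its entropy, conditional on the earlier digits, falls short of $\ln2$. The expected sum of all deficits is $-\hd(s\mid F,\Lambda)\le D+H(\Lambda)$.

The number $\ln M-H_i$ is the expected sum of the deficits between the scales $l_i$ and $l_i/M$. By (\ref{scales}), $l_{i+2k}\le l_i/M$, so each digit is counted at most $2k$ times. Thus $\sum_i(\ln M-H_i)\le C\ln M$. Summing (\ref{onescale}) by the chain rule, we find
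\[
H([x]_\delta\mid[x]_\sigma,s)\ge(n-k)(\ln M-C\ln N)-C\ln M
\ge N-C\sqrt{N\ln N}.\qquad\square
\]

\begin{thebibliography}{99}
\bibitem{LB} V. Latora and M. Baranger, Phys. Rev. Lett. {\bf 82}, 520 (1999).
\bibitem{FPV} M. Falcioni, L. Palatella and A. Vulpiani, Phys. Rev. E {\bf 71}, 016118 (2005); arXiv:nlin/0407056.
\bibitem{FW} A. Fannjiang and L. Wo{\l}owski, J. Stat. Phys. {\bf 113}, 335 (2003).
\bibitem{FNW} A. Fannjiang, S. Nonnenmacher and L. Wo{\l}owski, Nonlinearity {\bf 17}, 1481 (2004).
\bibitem{ILN} G. Iyer, E. Lu and J. Nolen, \emph{Using Bernoulli maps to accelerate mixing of a random walk on the torus}, arXiv:2303.03528.
\bibitem{Wolff} T. Wolff, Amer. J. Math. {\bf 119}, 985 (1997).
\bibitem{Zahl} J. Zahl, \emph{On maximal functions associated to families of curves in the plane}, arXiv:2307.05894.
\bibitem{DMMPR} G. De Philippis, A. Marchese, A. Merlo, A. Pinamonti and F. Rindler, \emph{On the converse of Pansu's theorem}, arXiv:2211.06081.
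\bibitem{HS} M. Hochman and P. Shmerkin, Ann. of Math. {\bf 175}, 1001 (2012).
\bibitem{Tsujii} M. Tsujii, Nonlinearity {\bf 14}, 1011 (2001).
\bibitem{RS} H. Ren and W. Shen, Invent. Math. {\bf 226}, 1057 (2021).
\bibitem{LPTX} J. Li, W. Pan, Y. Tong and D. Xu, \emph{Dimensions of surface repellers and attractors of non-linear planar IFSs}, arXiv:2608.30744.
\bibitem{CS} M. Cantarino and B. Santiago, \emph{U-Gibbs measure rigidity for partially hyperbolic endomorphisms on surfaces}, arXiv:2407.03780.
\bibitem{KS} K. Krzy\.zewski and W. Szlenk, Studia Math. {\bf 33}, 83 (1969); K. Krzy\.zewski, Ast\'erisque {\bf 50}, 205 (1977).
\bibitem{Shub} M. Shub, Amer. J. Math. {\bf 91}, 175 (1969).
\bibitem{DJ} J.-P. Dufour and P. Jean, \emph{Rigidity of webs and families of hypersurfaces}, in \emph{Singularities and Dynamical Systems} (North-Holland, Amsterdam, 1985).
\bibitem{MZ} D. Montgomery and L. Zippin, \emph{Topological Transformation Groups} (Interscience, New York, 1955), Chap. V.
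\end{thebibliography}

\end{document}
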